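# A short proof of the equivalence between Möbius vertex algebras and Wightman conformal field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carpi, Raymond, Tanimoto and Tener proved that Möbius-covariant Wightman theories on the circle are equivalent to Möbius vertex algebras with a chosen set of quasiprimary generators. Their theorem assumes neither unitarity nor finite-dimensional weight spaces. We give a short proof in the same generality. The state space is never given a topology, and every limit of states is taken in a finite-dimensional subspace. The action of the Möbius group is obtained in one step from a Cauchy–Riemann equation on the disc.

## 1. Introduction

**Previous results.** Kac [6, §1.2] explained heuristically how the vertex algebra axioms arise from the Wightman axioms. Nikolov [7] proved a correspondence of this kind for globally conformally invariant theories in higher dimensions. Raymond, Tanimoto and Tener [8] treated unitary theories on the circle, assuming finite-dimensional weight spaces and a uniform bound on the order of the distributions. Carpi, Raymond, Tanimoto and Tener [3, Theorem 3.20] removed all these hypotheses. To my knowledge theirs is the only proof in this generality, and later work such as [9] quotes it.

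**What is new.** We prove the same theorem, with the same definitions and functors, by a shorter and more elementary argument.

From a vertex algebra $V$ we define, by an explicit series, a map $\pi$ from the tensor algebra of test functions to $\prod_n V(n)$. Two main difficulties of the theorem then become statements about $\ker\pi$.

- *Integrating $\mathfrak{sl}_2$ to the Möbius group* means showing that $\ker\pi$ is invariant. Move an element of $\ker\pi$ by the transformation indexed by a point of the disc. After rescaling, the lowest surviving component of its image is antiholomorphic in that point. It also vanishes to infinite order at the origin, so no component survives.
- *Uniqueness of the Wightman domain* means showing that $\ker\pi$ is the annihilator of the vacuum in every Wightman theory with vertex algebra $V$. This reduces to the uniqueness of Fourier coefficients.

The table compares the two proofs, using the numbering of the arXiv version of [3].

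| Step | In [3] | Here |
|---|---|---|
| Smeared fields | Lemmas 3.1–3.4: separate growth and dimension bounds, a Sobolev estimate, extension by adjoints | Lemma 1 and regrouping a series |
| Group action | Lemmas 3.8–3.10: closures of operators, an analytic ODE argument on $V$, extension by the kernel theorem | Lemma 2 |
| Vertex algebra locality | Lemmas 2.11, 3.13, 3.14 and the Reeh–Schlieder theorem of Appendix A | Lemmas 3 and 4 |
| Uniqueness of the domain | Proposition 3.16: completion of a locally convex colimit, the kernel theorem | Lemma 5 |

We quote only two standard algebraic facts, the product formula and the existence theorem, both of which [3] also uses. The analysis consists of Fourier series, the identity theorem and Schwarz reflection.

**Credit.** The tensor algebra of test functions goes back to Borchers [2] and Uhlmann. The two bounds in Lemma 1 are from [8, Lemma 2.7] and [3, Lemma 3.2]. We obtain both at once from the rationality argument of [5, §3.5]. Lemma 2 uses the mechanism that realizes lowest-weight representations by holomorphic functions on the disc [1]. In Lemma 4, the plan of first proving locality on the vacuum is from [3]. Lemma 3 is the classical one-variable fact behind the Reeh–Schlieder theorem.

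## 2. Definitions and statement

### Wightman theories

Write $e_m(z)=z^m$, and let $\hat f(m)$ be the Fourier coefficients of $f\in C^\infty(S^1)$. The topology of $C^\infty(S^1)$ is given by the norms $\|f\|_r=\sum_m(1+|m|)^r|\hat f(m)|$.

Let Möb be the group of holomorphic automorphisms of the unit disc, and let $R_\theta$ be rotation by $\theta$. For an integer $d\ge0$, Möb acts on test functions by
$$\beta_d(\gamma)f=|(\gamma^{-1})'|^{1-d}\,(f\circ\gamma^{-1}).$$

Consider a complex vector space $D$, a nonzero vector $\Omega\in D$, a representation $U$ of Möb on $D$, and a set $\mathcal F$ of linear maps $C^\infty(S^1)\to\operatorname{End}D$, called *fields*. A linear functional $\lambda$ on $D$ is *compatible* if $\lambda(\varphi^1(f_1)\cdots\varphi^k(f_k)\Phi)$ is jointly continuous in the $f_i$ for all $\varphi^i\in\mathcal F$ and $\Phi\in D$. These data form a *Wightman CFT* if the following hold.

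- **(W0)** The compatible functionals separate the points of $D$.
- **(W1)** Each $\varphi\in\mathcal F$ has a *dimension* $d\in\mathbb Z_{\ge0}$ such that $U(\gamma)\varphi(f)U(\gamma)^{-1}=\varphi(\beta_d(\gamma)f)$.
- **(W2)** $[\varphi(f),\psi(g)]=0$ whenever $\varphi,\psi\in\mathcal F$ and $f,g$ have disjoint supports.
- **(W3)** If $n$ is a negative integer and $U(R_\theta)\Phi=e^{in\theta}\Phi$ for all $\theta$, then $\Phi=0$.
- **(W4)** $\Omega$ is $U$-invariant, and the vectors $\varphi^1(f_1)\cdots\varphi^k(f_k)\Omega$ span $D$.

A morphism consists of a linear map $\alpha:D\to\tilde D$ and a map $\alpha_*:\mathcal F\to\tilde{\mathcal F}$ such that $\alpha\Omega=\tilde\Omega$, $\alpha U(\gamma)=\tilde U(\gamma)\alpha$ and $\alpha\varphi(f)=(\alpha_*\varphi)(f)\alpha$. Call this category $\mathsf{MW}$.

### Vertex algebras

Two series $A(z),B(z)\in\operatorname{End}(V)[[z^{\pm1}]]$ are *local* if $(z-w)^N[A(z),B(w)]=0$ for some $N$.

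A *Möbius vertex algebra* is a vector space $V$ with a nonzero vector $\Omega$, operators $L_{-1},L_0,L_1$ satisfying $[L_i,L_j]=(i-j)L_{i+j}$, and a linear map $u\mapsto Y(u,z)=\sum_n u_{(n)}z^{-n-1}\in\operatorname{End}(V)[[z^{\pm1}]]$, subject to the following axioms.

- **(V1)** $V=\bigoplus_{n\ge0}V(n)$, where $V(n)=\ker(L_0-n)$ is the space of *weight* $n$.
- **(V2)** $Y(\Omega,z)=\mathrm{id}$ and $Y(u,z)\Omega\in u+zV[[z]]$.
- **(V3)** $L_j\Omega=0$ for $j=-1,0,1$.
- **(V4)** $Y(L_{-1}u,z)=\partial_zY(u,z)$ and $[L_j,Y(u,z)]=\sum_{i=0}^{j+1}\binom{j+1}{i}z^{j+1-i}Y(L_{i-1}u,z)$.
- **(V5)** The series $Y(u,z)$ are pairwise local.

A vector $s\in V(d)$ with $L_1s=0$ is *quasiprimary of dimension $d$*. For such $s$, write $Y(s,z)=\sum_m s_mz^{-m-d}$. Then (V4) gives
$$[L_j,s_m]=((d-1)j-m)s_{m+j},\quad\text{that is,}\quad [L_j,Y(s,z)]=\big(z^{j+1}\partial_z+(j+1)d\,z^j\big)Y(s,z).\tag{1}$$
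In particular, $s_mV(n)\subset V(n-m)$. The zero vector and the zero field have every dimension, and we assign them dimension $0$.

An object of $\mathsf{MVA}^+$ is a pair $(V,S)$, where $S$ is a set of quasiprimary vectors such that the vectors $s^1_{m_1}\cdots s^k_{m_k}\Omega$ with $s^i\in S$ span $V$. A morphism is a linear map $\sigma$ that preserves $\Omega$, the $L_j$ and all products $u_{(n)}v$, and satisfies $\sigma(S)\subset\tilde S$.

We quote two standard facts. The first is the *product formula* [6, §4.8]:
$$(u_{(n)}v)_{(m)}=\sum_{j\ge0}(-1)^j\binom nj\big(u_{(n-j)}v_{(m+j)}-(-1)^nv_{(n+m-j)}u_{(j)}\big).\tag{2}$$

For the second, let $V$ be any vector space with a vector $\Omega$ and an operator $L_{-1}$ that kills $\Omega$. Call $A(z)\in\operatorname{End}(V)[[z^{\pm1}]]$ a *translation-covariant series* if $A(z)v\in V((z))$ for all $v$ and $[L_{-1},A(z)]=\partial_zA(z)$. Any such series satisfies
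$$A(z)\Omega\in V[[z]].\tag{3}$$
Indeed, $\partial_zA(z)\Omega=L_{-1}A(z)\Omega$, whereas differentiation would raise the order of a pole.

**Existence theorem** ([6, Theorem 4.5], in the form of [4, §1.2]). *Let $\mathcal A$ be a family of pairwise local translation-covariant series whose coefficients generate $V$ from $\Omega$. For each $u\in V$ there is a unique translation-covariant series $Y(u,z)$ that is local with every member of $\mathcal A$ and has $Y(u,z)\Omega|_{z=0}=u$. The map $Y$ is linear and satisfies (V2), (V5) and $Y(L_{-1}u,z)=\partial_zY(u,z)$.*

### The theorem

**Theorem** (Carpi–Raymond–Tanimoto–Tener). *The categories $\mathsf{MW}$ and $\mathsf{MVA}^+$ are equivalent. More precisely:*

**(a)** *Each $(V,S)$ determines a Wightman CFT $G(V,S)$ on a space $D$ with $V\subset D\subset\prod_nV(n)$. Its fields $\varphi_s$, for $s\in S$, have the dimension of $s$ and satisfy $\varphi_s(e_m)|_V=s_m$.*

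**(b)** *In a Wightman CFT, put $\varphi_m=\varphi(e_m)$ and let $V$ be the span of the vectors $\varphi^1_{m_1}\cdots\varphi^k_{m_k}\Omega$. There is a unique Möbius vertex algebra structure on $V$, with vacuum $\Omega$, such that for each $\varphi\in\mathcal F$ of dimension $d$,*
$$\varphi(z):=\sum_m\varphi_m|_V\,z^{-m-d}=Y(v_\varphi,z)$$
*for a quasiprimary $v_\varphi\in V(d)$. This gives an object $F(\mathcal F)=(V,\{v_\varphi\})$ of $\mathsf{MVA}^+$.*

**(c)** *$F$ and $G$ extend to functors, with $F$ acting on morphisms by restriction to $V$. We have $FG=\mathrm{id}$, and there is a unique natural isomorphism $\mathrm{id}\to GF$ that is the identity on each $V$.*

## 3. Test functions

Fix $d$. On the circle, write $z\partial_z=-i\,d/d\theta$. For $j=-1,0,1$, put
$$\ell_jf=z^j\big((d-1)jf-z\partial_zf\big),\qquad\text{so that}\qquad \ell_je_m=((d-1)j-m)e_{m+j}.$$
These operators satisfy $[\ell_i,\ell_j]=(i-j)\ell_{i+j}$ and $\overline{\ell_jf}=-\ell_{-j}\bar f$.

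For $|a|<1$, let $\gamma_a(z)=(z+a)/(1+\bar az)$. Every element of Möb has the form $R_\theta\gamma_a$. The function $f_a=\beta_d(\gamma_a)f$ is smooth in $(a,z)$, and
$$(1-|a|^2)\,\partial_af_a=(\ell_{-1}-\bar a\ell_0)f_a,\qquad(1-|a|^2)\,\partial_{\bar a}f_a=(a\ell_0-\ell_1)f_a.\tag{4}$$
To check this, write $f_a(z)=J^{d-1}f(w)$, where
$$w=\frac{z-a}{1-\bar az},\qquad J=\frac{(1-\bar az)(1-a/z)}{1-|a|^2}.$$
The vector field $(1-|a|^2)\partial_a+(1-\bar az)\partial_z$ sends $w$ to $0$ and $J$ to $-J/z$. It therefore sends $f_a$ to $-(d-1)f_a/z$, which is the first equation. The second follows by complex conjugation.

Now let $S$ be any set of labels, each with a dimension. Let $T$ be the algebraic tensor algebra on $\bigoplus_{s\in S}C^\infty(S^1)$, and write $s[f]$ for $f$ placed in the summand $s$. Thus $T$ is spanned by *words* $s^1[f_1]\cdots s^k[f_k]$ with $k\ge0$. A *monomial* is a word in which each $f_i$ is some $e_m$. Using the dimension of $s$ on the summand $s$, we let Möb act on $T$ by automorphisms and the $\ell_j$ act by derivations.

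Call a linear map $\mu$ from $T$ to a vector space *tame* if, for each fixed $s^1,\dots,s^k$, the map
$$(f_1,\dots,f_k)\mapsto\mu(s^1[f_1]\cdots s^k[f_k])$$
takes values in a finite-dimensional subspace and is continuous. Tameness is preserved by precomposing with $\gamma$ or $\ell_j$, and by postcomposing with any linear map.

Continuity here amounts to a bound $C\prod_i\|f_i\|_r$. Hence a tame map has the absolutely convergent expansion
$$\mu(s^1[f_1]\cdots s^k[f_k])=\sum_{m\in\mathbb Z^k}\hat f_1(m_1)\cdots\hat f_k(m_k)\,\mu(s^1[e_{m_1}]\cdots s^k[e_{m_k}]).\tag{5}$$
In particular, it is determined by its values on monomials.

For tame $\mu$ and $x\in T$, the function $a\mapsto\mu(\gamma_ax)$ is smooth with values in a finite-dimensional space. By (4) and the Leibniz rule,
$$\begin{aligned}(1-|a|^2)\,\partial_a\,\mu(\gamma_ax)&=\mu\big((\ell_{-1}-\bar a\ell_0)\gamma_ax\big),\\(1-|a|^2)\,\partial_{\bar a}\,\mu(\gamma_ax)&=\mu\big((a\ell_0-\ell_1)\gamma_ax\big).\end{aligned}\tag{6}$$

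## 4. From vertex algebras to Wightman theories

Fix $(V,S)\in\mathsf{MVA}^+$.

**Lemma 1.** *Fix $s^1,\dots,s^k\in S$ and $n\ge0$. The vectors $u_m=s^1_{m_1}\cdots s^k_{m_k}\Omega$ with $m_1+\dots+m_k=-n$ span a finite-dimensional space. In any norm on this space, they grow at most polynomially in $m$.*

*Proof.* Let $d_i$ be the dimension of $s^i$. The series $A=\sum_mu_mz_1^{-m_1}\cdots z_k^{-m_k}$ is the weight-$n$ part of
$$z_1^{d_1}\cdots z_k^{d_k}\,Y(s^1,z_1)\cdots Y(s^k,z_k)\Omega.$$
Let $\Delta=\prod_{i<j}(z_i-z_j)^N$ with $N$ large. After multiplication by $\Delta$, locality lets us move any factor $Y(s^i,z_i)$ next to $\Omega$. By (V2), $\Delta A$ therefore has no negative power of any variable. It is homogeneous in the $z_i$, so it has only finitely many terms.

Substitute $z_j=t_1\cdots t_j$. In the term $u_m$ of $A$, the exponent of $t_j$ is $-(m_j+\dots+m_k)$, which is the weight of $s^j_{m_j}\cdots s^k_{m_k}\Omega$. So $A\in V[[t_1,\dots,t_k]]$. Since $\Delta$ is a monomial times $\prod_{i<j}(1-t_{i+1}\cdots t_j)^N$, we get
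$$A=Q(t)\prod_{i<j}(1-t_{i+1}\cdots t_j)^{-N}$$
for a polynomial $Q$ with coefficients in $V$.

Every $u_m$ thus lies in the span of the finitely many coefficients of $Q$. The product consists of $M=N\binom k2$ geometric series, so each of its coefficients in total degree $q$ is at most $(q+1)^M$. This gives polynomial growth. ∎

By Lemma 1 we can define tame maps $\pi_n:T\to V(n)$ by
$$\pi_n(s^1[f_1]\cdots s^k[f_k])=\sum_{m_1+\dots+m_k=-n}\hat f_1(m_1)\cdots\hat f_k(m_k)\,s^1_{m_1}\cdots s^k_{m_k}\Omega.\tag{7}$$
Put $\pi_n=0$ for $n<0$, and let $\pi=(\pi_n):T\to\prod_nV(n)$.

The series (7) converges absolutely in a finite-dimensional space. It may therefore be regrouped freely, and every linear map may be applied to it term by term. This gives
$$\pi_n(s[f]\,x)=\sum_m\hat f(m)\,s_m\,\pi_{n+m}(x),$$
so $\ker\pi$ is a left ideal of $T$. We also have
$$\pi_n(\ell_jx)=L_j\pi_{n+j}(x),\qquad\pi_n(R_\theta x)=e^{in\theta}\pi_n(x).\tag{8}$$
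Indeed, all four expressions are tame in $x$, and the identities hold on monomials by (1), (V3) and $\beta_d(R_\theta)e_m=e^{-im\theta}e_m$.

**Lemma 2.** *The kernel of $\pi$ is invariant under* Möb.

*Proof.* Rotations preserve it by (8). Let $\pi(x)=0$ and put $\Psi_n(a)=\pi_n(\gamma_ax)$. We must show that every $\Psi_n$ vanishes on the disc. Each $\Psi_n$ is smooth with values in a finite-dimensional space, and (6) and (8) give
$$\begin{aligned}(1-|a|^2)\,\partial_a\Psi_n&=L_{-1}\Psi_{n-1}-n\bar a\,\Psi_n,\\(1-|a|^2)\,\partial_{\bar a}\Psi_n&=na\,\Psi_n-L_1\Psi_{n+1}.\end{aligned}$$
Since $\Psi_n(0)=0$ for all $n$, induction on the order of differentiation shows that all derivatives of all the $\Psi_n$ vanish at $0$.

Now use induction on $n$, starting from $\Psi_{-1}=0$. If $\Psi_{n-1}=0$, the first equation says that
$$\partial_a\big[(1-|a|^2)^{-n}\Psi_n\big]=0.$$
So $(1-|a|^2)^{-n}\Psi_n$ is antiholomorphic on the disc. Its Taylor series at $0$ is zero, and hence $\Psi_n=0$. ∎

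**Proof of (a).** Let $D=\pi(T)$, and note that $\pi(1)=\Omega$. Since $\ker\pi$ is an invariant left ideal, we can define
$$\varphi_s(f)\pi(x)=\pi(s[f]x),\qquad U(\gamma)\pi(x)=\pi(\gamma x).$$
Evaluating $\pi$ on monomials shows that $V\subset D$ and $\varphi_s(e_m)|_V=s_m$.

Axioms (W1) and (W4) hold by construction. The functionals $\pi(x)\mapsto\xi(\pi_nx)$, for $\xi\in V(n)^*$, are compatible by tameness and separate points. This is (W0). By (8), $U(R_\theta)$ multiplies the $n$th component by $e^{in\theta}$, which gives (W3).

For (W2), take $s,s'\in S$. In terms of modes, locality says that for some $N$,
$$\sum_{j=0}^N(-1)^j\binom Nj[s_{m+N-j},s'_{m'+j}]=0\qquad(m,m'\in\mathbb Z).$$
For fixed $p$, the sequence $m\mapsto[s_m,s'_{p-m}]$ thus has vanishing $N$th finite difference, so it is a polynomial in $m$. Regrouping (7) gives
$$\pi_n\big((s[f]s'[g]-s'[g]s[f])\,x\big)=\sum_p\sum_m\hat f(m)\hat g(p-m)\,[s_m,s'_{p-m}]\,\pi_{n+p}(x).$$
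Now $\sum_mm^r\hat f(m)\hat g(p-m)$ is the $p$th Fourier coefficient of $g\cdot(z\partial_z)^rf$. This function is zero when $f$ and $g$ have disjoint supports. In that case every inner sum vanishes, which proves (W2). ∎

## 5. From Wightman theories to vertex algebras

Fix a Wightman CFT, choose a dimension for each field, and form $T$ with label set $\mathcal F$. It acts on $D$ by $\varphi[f]\mapsto\varphi(f)$. We have $D=T\Omega$ and $U(\gamma)x\Omega=(\gamma x)\Omega$.

For compatible $\lambda$, the map $x\mapsto\lambda(x\Omega)$ is tame. By (5) and (W0), a field is determined by the action of its modes on $V$, and it is zero if this action is zero.

Let $V(n)$ be the span of the vectors $\varphi^1_{m_1}\cdots\varphi^k_{m_k}\Omega$ with $\sum m_i=-n$. On it, $U(R_\theta)$ acts as $e^{in\theta}$. So (W3) gives $V(n)=0$ for $n<0$, and $V=\bigoplus_{n\ge0}V(n)$.

At $a=0$, equations (6) read
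$$\lambda((\ell_{-1}x)\Omega)=\partial_a\lambda(U(\gamma_a)x\Omega)\big|_{a=0},\qquad\lambda((\ell_1x)\Omega)=-\partial_{\bar a}\lambda(U(\gamma_a)x\Omega)\big|_{a=0}.\tag{9}$$
By (W0), the formula $L_j(x\Omega)=(\ell_jx)\Omega$ therefore defines operators on $D$ for $j=\pm1$. It does so for $j=0$ as well, since $2\ell_0=[\ell_1,\ell_{-1}]$.

Because the $\ell_j$ are derivations, the $L_j$ kill $\Omega$ and satisfy (1) with $\varphi_m$ and $\varphi(z)$ in place of $s_m$ and $Y(s,z)$. They satisfy the $\mathfrak{sl}_2$ relations and preserve $V$, and $L_0=n$ on $V(n)$. Thus (V1) and (V3) hold, and each $\varphi(z)$ is a translation-covariant series.

By (9), $L_1$ does not depend on the dimensions we chose. So (1) also shows that a nonzero field has only one dimension.

It remains to prove locality and (V4).

**Lemma 3.** *Let $\tau$ be a distribution on $S^1$ with $\tau(e_m)=0$ for all large $m$. If $\tau$ vanishes on a nonempty open arc, then $\tau=0$.*

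*Proof.* Let $\rho$ be a test function supported in the arc. For $|\zeta|=1$, put
$$H(\zeta)=\tau\big(\rho(\zeta^{-1}\,\cdot)\big)=\sum_m\hat\rho(m)\tau(e_m)\zeta^{-m}.$$
The series converges absolutely. After multiplication by a power of $\zeta$, it extends continuously to the closed disc and is holomorphic inside. It vanishes on a boundary arc around $1$, so it is zero by Schwarz reflection. Hence $\hat\rho(m)\tau(e_m)=0$ for all $m$. For each $m$ we can choose $\rho$ with $\hat\rho(m)\ne0$. ∎

**Lemma 4.** *If $\varphi,\psi\in\mathcal F$ have dimensions $d,d'$ and $N=d+d'$, then $(z-w)^N[\varphi(z),\psi(w)]=0$ on $V$.*

*Proof.* Write $P=(z-w)^N\varphi(z)\psi(w)\Omega=\sum P_{i,j}z^iw^j$. Our choice of $N$ gives $P_{i,j}\in V(i+j)$, so $P_{i,j}=0$ when $i<0$ and $j\le0$. Translation covariance gives $(\partial_z+\partial_w)P=L_{-1}P$, that is,
$$(j+1)P_{i,j+1}=L_{-1}P_{i,j}-(i+1)P_{i+1,j}.$$
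The last term vanishes when $i=-1$. Induction on $j\ge0$ therefore gives $P_{i,j}=0$ for all $i<0$. By (3), $\psi(w)\varphi(z)\Omega$ has no negative powers of $z$ either. Hence $(z-w)^N[\varphi(z),\psi(w)]\Omega$ has none.

Define
$$X(f,g)=\sum_{j=0}^N(-1)^j\binom Nj[\varphi(e_{N-j}f),\psi(e_jg)].$$
On $V$, the operator $X(e_m,e_{m'})$ is the coefficient of $z^{-m-d}w^{-m'-d'}$ in $(z-w)^N[\varphi(z),\psi(w)]$. It suffices to show that the subspace
$$K=\{v\in V:X(f,g)v=0\text{ for all }f,g\}$$
contains $\Omega$ and is stable under all modes.

By a partition of unity, membership in $K$ can be tested with $f$ and $g$ each supported in an arc shorter than a semicircle. Fix such $f,g$, an open arc $I$ missing both supports, and a compatible $\lambda$. We apply Lemma 3 twice.

First consider the distribution $h\mapsto\lambda(X(h,g)\Omega)$. It vanishes on $I$ by (W2). It kills $e_m$ for $m>-d$, by the first paragraph and Fourier expansion of $g$. So it is zero, and (W0) gives $\Omega\in K$.

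Next let $v\in K$ and $\chi\in\mathcal F$, and consider $h\mapsto\lambda(X(f,g)\chi(h)v)$. It vanishes on $I$, because there $\chi(h)$ commutes with $X(f,g)$. It kills $e_m$ for large $m$, because then $\chi_mv=0$. So it is zero, and (W0) gives $\chi_mv\in K$ for all $m$. ∎

**Proof of (b).** By Lemma 4, the existence theorem applies to the family $\{\varphi(z)\}$. It gives $Y$, and its uniqueness clause gives $\varphi(z)=Y(v_\varphi,z)$ with $v_\varphi=\varphi_{-d}\Omega\in V(d)$. This vector is quasiprimary, since (1) and (3) give $L_1v_\varphi=(2d-1)\varphi_{1-d}\Omega=0$.

To prove (V4), put
$$M_{-1}(z)=L_{-1},\qquad M_0(z)=L_0-zL_{-1},\qquad M_1(z)=L_1-2zL_0+z^2L_{-1}.$$
These satisfy $[L_{-1},M_j(z)]=\partial_zM_j(z)$. So $B_j(z)=[M_j(z),Y(u,z)]$ is a translation-covariant series, and $B_j(z)\Omega|_{z=0}=L_ju$. It is local with each $\varphi(w)$. Indeed,
$$[[L_i,Y(u,z)],\varphi(w)]=[L_i,[Y(u,z),\varphi(w)]]-[Y(u,z),[L_i,\varphi(w)]],$$
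and by (1) and locality, a power of $z-w$ kills both terms on the right.

The uniqueness clause now gives $[M_j(z),Y(u,z)]=Y(L_ju,z)$ for $j=-1,0,1$. Solving these three equations for the commutators $[L_j,Y(u,z)]$ gives (V4).

Finally, the structure is unique. The operators $L_j$ are determined by (1) and (V3), and $Y$ is determined by the generating series and (2). ∎

Note that $v_\varphi$ determines $\varphi(z)$, and also determines $d$ unless $\varphi(z)=0$. In either case it determines the modes $\varphi_m|_V$, and hence $\varphi$. So $\varphi\mapsto v_\varphi$ is a dimension-preserving bijection from $\mathcal F$ to $S=\{v_\varphi\}$, and $(v_\varphi)_m=\varphi_m|_V$.

## 6. The equivalence

Keep the Wightman CFT of Section 5, and identify $\mathcal F$ with $S$. Let $\pi$ be the map (7) for its vertex algebra $(V,S)$.

**Lemma 5.** *For $x\in T$, we have $x\Omega=0$ in $D$ if and only if $\pi(x)=0$.*

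*Proof.* Let $\lambda$ be compatible. Apply (5) to $x\mapsto\lambda(x\Omega)$ and group the terms by $n=-\sum m_i$. Comparing with (7) gives $\lambda(x\Omega)=\sum_n\lambda(\pi_nx)$, with absolute convergence. Replacing $x$ by $R_\theta x$ and using (8), we get
$$\lambda(U(R_\theta)x\Omega)=\sum_{n\ge0}e^{in\theta}\lambda(\pi_nx).$$
This function of $\theta$ vanishes if and only if all its Fourier coefficients vanish. Since $\lambda$ is arbitrary, (W0) gives both implications. ∎

**Proof of (c).**

*Objects.* By Lemma 5, $\iota(x\Omega)=\pi(x)$ is a well-defined linear bijection from $D$ onto the domain of $GF(\mathcal F)$. It is the identity on $V$. On both spaces, the fields and the group action are induced from $T$. So $\iota$, together with the bijection of fields, is an isomorphism in $\mathsf{MW}$.

Conversely, applying the construction in (b) to $G(V,S)$ returns the space $V$ and the series $\varphi_s(z)=Y(s,z)$. The uniqueness in (b) gives $FG(V,S)=(V,S)$, with $v_{\varphi_s}=s$. In particular, $s\mapsto\varphi_s$ is injective.

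*The functor $F$.* Let $(\alpha,\alpha_*)$ be a morphism in $\mathsf{MW}$. It intertwines modes, so $\alpha(V)\subset\tilde V$. If $\tilde\lambda$ is compatible on $\tilde D$, then $\tilde\lambda\circ\alpha$ is compatible on $D$. So (9) shows that $\alpha$ intertwines $L_{\pm1}$, and hence $L_0$.

Let $\varphi$ and $\tilde\varphi=\alpha_*\varphi$ have dimensions $d$ and $\tilde d$. Applying (1) to
$$\alpha[L_1,\varphi_{m-1}]=[\tilde L_1,\tilde\varphi_{m-1}]\alpha$$
gives $(d-\tilde d)\tilde\varphi_m\alpha=0$. Thus either $d=\tilde d$, or $\alpha\varphi_m=\tilde\varphi_m\alpha=0$ for all $m$. In both cases $\alpha\varphi(z)=\tilde\varphi(z)\alpha$. Applying this to $\Omega$ at $z=0$ gives
$$\alpha v_\varphi=v_{\alpha_*\varphi}.\tag{10}$$

So $\alpha(S)\subset\tilde S$, and $\alpha Y(u,z)=Y(\alpha u,z)\alpha$ for $u\in S\cup\{\Omega\}$. By (2), this identity extends to all $u\in V$. Hence $F\alpha=\alpha|_V$ is a morphism in $\mathsf{MVA}^+$.

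The functor $F$ is faithful. By (10), $\alpha|_V$ determines $\alpha_*$, and by (W4), $\alpha_*$ determines $\alpha$.

*The functor $G$.* Let $\sigma:(V,S)\to(\tilde V,\tilde S)$ be a morphism. It preserves weights, so it extends componentwise to $\hat\sigma:\prod V(n)\to\prod\tilde V(n)$. For $s\in S$, the vector $\sigma s$ is zero or has the dimension of $s$. In either case $\sigma s_m=(\sigma s)_m\sigma$. Applying $\sigma$ to (7) gives
$$\hat\sigma\,\pi\big(s^1[f_1]\cdots s^k[f_k]\big)=\tilde\pi\big((\sigma s^1)[f_1]\cdots(\sigma s^k)[f_k]\big).$$
So $\hat\sigma$ maps $D$ to $\tilde D$ and intertwines $\varphi_s$ with $\varphi_{\sigma s}$. It also intertwines the group actions, because either all the dimensions agree or both sides vanish for all $f_i$.

Thus $G\sigma=(\hat\sigma|_D,\ \varphi_s\mapsto\varphi_{\sigma s})$ is a morphism in $\mathsf{MW}$. This construction respects identities and composition, and $FG\sigma=\sigma$.

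*Naturality.* The morphisms $GF(\alpha)\circ\iota$ and $\tilde\iota\circ\alpha$ both restrict to $\alpha|_V$. They are equal because $F$ is faithful. For the same reason, $\iota$ is the only morphism $\mathcal F\to GF(\mathcal F)$ that is the identity on $V$. ∎
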